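\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\K{\mathcal{K}}
\def\HH{\mathcal{H}}
\def\W{\mathcal{W}_{\mathrm{int},\K}}
\def\qi{q_{\mathrm{int}}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{dfn}[lem]{Definition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Intrinsic approximation on the triadic Cantor set]
{Intrinsic Diophantine approximation on the triadic Cantor set: a short proof of the divergence theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Tan, Wang and Wu on approximating points of the triadic Cantor set $\K$ by rationals in $\K$, with the intrinsic denominator as height. The approximations are produced by a family of events any two of which are either independent or disjoint, so that full measure follows from Chebyshev's inequality.
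\end{abstract}

\maketitle

\section{Introduction}

A theorem of Khintchine type decides, by the convergence or divergence of one series, whether almost no or almost all points admit rational approximations of a given quality. This note concerns such a theorem on a fractal. We write $\K$ for the triadic Cantor set, $\gamma=\log_32$ for its dimension and $\mu$ for the Cantor measure.

In 1984, Mahler \cite{Mah} asked how well the irrational points of $\K$ can be approximated by rationals that themselves belong to $\K$. Levesley, Salp \& Velani \cite{LSV} settled the metric problem for denominators that are powers of $3$, and Broderick, Fishman \& Reich \cite{BFR} proved an analogue of Dirichlet's theorem.

A rational $p/q\in\K$ whose $3$-adic expansion has prelength $\ell$ and period $m$ can be written, not necessarily in lowest terms, with the denominator $\qi=3^{\ell}(3^m-1)$. Fishman \& Simmons \cite{FS} took this {\em intrinsic denominator} as the height and studied
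$$
\W(\psi)=\Big\{x\in\K: |x-p/q|<\psi(\qi)\ \text{for infinitely many}\ p/q\in\K\Big\}.
$$
Their conditions for zero and for full measure differ by a logarithmic factor. The gap was closed by the following result, which is the one we reprove.

\begin{thm}[Tan, Wang \& Wu, \cite{TWW}]\label{t1}
For every non-increasing $\psi:(0,\infty)\to(0,\infty)$,
$$
\mu\big(\W(\psi)\big)=
\begin{cases}
0, & \text{if } \sum_{n\ge1}n\big(3^n\psi(3^n)\big)^{\gamma}<\infty;\\[2mm]
1, & \text{if } \sum_{n\ge1}n\big(3^n\psi(3^n)\big)^{\gamma}=\infty.
\end{cases}
$$
Moreover, for every dimension function $f$ with $f(r)/r^{\gamma}$ monotonic,
$$
\HH^f\big(\W(\psi)\big)=
\begin{cases}
0, & \text{if } \sum_{n\ge1}n3^{n\gamma}f(\psi(3^n))<\infty;\\[2mm]
\HH^f(\K), & \text{if } \sum_{n\ge1}n3^{n\gamma}f(\psi(3^n))=\infty.
\end{cases}
$$
\end{thm}

The reduced denominator never exceeds $\qi$, so the theorem contains a divergence statement for Mahler's original question.

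\begin{cor}[\cite{TWW}]
If $\psi$ is positive and non-increasing and $\sum_{n\ge1}n(3^n\psi(3^n))^{\gamma}=\infty$, then for $\mu$-almost every $x$ there are infinitely many $p/q\in\K$ with $|x-p/q|<\psi(q)$.
\end{cor}

The difficulty of Theorem \ref{t1} lies in the full measure statement for $\mu$. The proof in \cite{TWW} begins with a counting lemma, credited there to Kamae, which says that a positive proportion of words have many distinct subwords of logarithmic length. This supplies well separated rationals. One then truncates $\psi$, estimates the overlaps of balls in three ranges of radii, applies the Chung--Erd\H{o}s inequality inside each cylinder, and passes from positive to full measure by a density lemma. The only other proof we know is Baker's \cite{Baker}, which treats a wide class of self-similar sets by the same overall strategy.

None of these steps is needed here. We compare the first $m$ digits of $x$ with the next $m$ digits and record where they differ. The resulting binary words, $m=1,2,\dots$, are exactly pairwise independent, for a reason that takes a few lines (Lemma \ref{lind}). A run of zeros in such a word gives a good rational approximation to $x$. If we ask that the run be preceded by a one, then any two of the events in question are independent or disjoint, and there are no overlaps to estimate.

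Several ingredients are borrowed. Turning a repeated block of digits into a rational approximation is the mechanism of \cite{BFR,FS}. Requiring a repeat to be preceded by a mismatch is the standard declumping device of sequence matching; see the leftmost repeats of Arratia, Martin, Reinert \& Waterman \cite{AMRW}. For a single shift, the independence of the digit comparisons is well known; see Mercer \cite{Mercer}, and also the proof of the counting lemma in \cite{TWW}. The convergence part and the passage to Hausdorff measures are the usual arguments, as in \cite{TWW}. What we add is the choice of events that makes the independence exact for two shifts at once, and the resulting proof of the divergence part.

Section 2 contains notation and two standard tools, and Section 3 the convergence part. The new argument occupies Section 4 and Subsection 5.1. In Section 6 we note that it also gives Baker's theorem for equicontractive systems.

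\section{Preliminaries}

\subsection{Notation}\

Each $x\in\K$ is uniquely of the form $\sum_{i\ge1}x_i3^{-i}$ with $x_i\in\{0,2\}$, and we write $x=[x_1,x_2,\dots]$. Under $\mu$ the digits are independent and uniformly distributed. Two points of $\K$ that share their first $N$ digits are at distance at most $3^{-N}$. The rationals in $\K$ are the points with ultimately periodic digits, and they are dense in $\K$.

\begin{dfn}
The {\em prelength} of a rational $p/q=[x_1,x_2,\dots]\in\K$ is the least $\ell\ge0$ for which $(x_i)_{i>\ell}$ is periodic, and its {\em period} is the least period $m$ of that sequence. Its {\em intrinsic denominator} is $\qi=3^{\ell}(3^m-1)$.
\end{dfn}

Shifting a periodic sequence does not change its least period. Hence, for any $0\le\ell<n$,
\begin{equation}\label{eheight}
p/q=[x_1,\dots,x_{\ell},(x_{\ell+1},\dots,x_n)^{\infty}]\quad\Longrightarrow\quad \qi\le3^n,
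\end{equation}
since this rational has prelength at most $\ell$ and period at most $n-\ell$.

A {\em dimension function} is a continuous non-decreasing $f:(0,\infty)\to(0,\infty)$ with $f(r)\to0$ as $r\to0$. As in \cite{BV}, the Hausdorff measure $\HH^f$ is defined through covers by balls, a ball of radius $r$ having weight $f(r)$. For $f(r)=r^{\gamma}$, its restriction to $\K$ is a positive finite multiple of $\mu$.

\subsection{Borel--Cantelli lemma}\

We use the following form of the second Borel--Cantelli lemma, and recall its proof.

\begin{lem}[Erd\H{o}s \& R\'enyi, \cite{ER}]\label{lbc}
Let $A_1,A_2,\dots$ be events such that $\sum_i\mu(A_i)=\infty$ and $\mu(A_i\cap A_j)\le\mu(A_i)\mu(A_j)$ for $i\ne j$. Then almost every point lies in $A_i$ for infinitely many $i$.
\end{lem}

\begin{proof}
Let $S_N=\sum_{i\le N}\mathbf 1_{A_i}$, with mean $M_N\to\infty$. No covariance of two distinct terms is positive, so $\operatorname{Var}S_N\le M_N$. By Chebyshev's inequality,
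$$
\mu(S_{\infty}\le M_N/2)\le\mu(S_N\le M_N/2)\le 4/M_N .
$$
Letting $N\to\infty$ gives $\mu(S_\infty<\infty)=0$.
\end{proof}

\subsection{Mass transference principle}\

Since $\mu(B(x,r))\asymp r^{\gamma}$ for $x\in\K$ and $0<r\le 1$, Theorem 3 of \cite{BV} applies to the metric space $\K$ and gives the statement below. As in \cite{TWW}, it serves only to deduce the result for $\HH^f$ from the result for $\mu$.

\begin{thm}[Beresnevich \& Velani, \cite{BV}]\label{tmtp}
Let $f$ be a dimension function with $f(r)/r^{\gamma}$ monotonic, let $y_i\in\K$, and let $\rho_i>0$ tend to $0$. Then, with balls taken in $\K$,
$$
\mu\Big(\limsup_{i\to\infty}B\big(y_i,f(\rho_i)^{1/\gamma}\big)\Big)=1
\quad\Longrightarrow\quad
\HH^f\Big(\limsup_{i\to\infty}B(y_i,\rho_i)\Big)=\HH^f(\K).
$$
\end{thm}

\section{Convergence part}

Note that $3^{\gamma}=2$, and suppose that $\sum_n n2^nf(\psi(3^n))<\infty$. In particular $\psi(3^n)\to0$. At most $(n+1)2^{n+1}\le4n2^n$ rationals in $\K$ have prelength and period adding up to $n+1$. Each of them has $\qi\ge3^n$, and so $\psi(\qi)\le\psi(3^n)$. For every $N\ge1$, the balls of radius $\psi(3^n)$ about these rationals, with $n\ge N$, therefore cover $\W(\psi)$. It follows that
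$$
\HH^f\big(\W(\psi)\big)\le\lim_{N\to\infty}\sum_{n\ge N}4n2^nf(\psi(3^n))=0.
$$
The choice $f(r)=r^{\gamma}$ gives the statement for $\mu$.

\section{An independence lemma}

For $x\in\K$ and $m\ge1$, define the binary word $D_m(x)=(d_{m,1},\dots,d_{m,m})$ by
$$
d_{m,i}=\begin{cases}0,&\text{if }x_{i+m}=x_i;\\ 1,&\text{if }x_{i+m}\ne x_i.\end{cases}
$$

\begin{lem}[An independence lemma]\label{lind}
Under $\mu$, each $D_m$ is uniformly distributed on $\{0,1\}^m$, and $D_m$ and $D_{m'}$ are independent whenever $m<m'$.
\end{lem}

\begin{proof}
List the letters of the two words in the order
$$
d_{m,1},\ d_{m',1},\ d_{m,2},\ d_{m',2},\ \dots,\ d_{m,m},\ d_{m',m},\ d_{m',m+1},\ \dots,\ d_{m',m'}.
$$
Every term involves a digit of $x$ that no earlier term involves:
\begin{itemize}
\item for $d_{m,i}$ take $x_i$, since the earlier terms involve only positions smaller than $i$ or larger than $m$, and $i\le m$;
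\item for $d_{m',i}$ take $x_{i+m'}$, since the earlier terms involve only positions smaller than $i+m'$.
\end{itemize}
Flipping this digit preserves $\mu$, changes the term, and leaves all earlier terms as they were. So, given the earlier terms, each term is equally likely to be $0$ or $1$.
\end{proof}

\section{Divergence part}

\subsection{The Cantor measure}\label{smain}\

Suppose that $\sum_n n(3^n\psi(3^n))^{\gamma}=\infty$. Let $k_n$ be the least positive integer with $3^{-n-k_n}<\psi(3^n)$. By minimality, $2^{-k_n}\ge\frac12\min\{1,(3^n\psi(3^n))^{\gamma}\}$, so $\sum_n n2^{-k_n}=\infty$. The terms with $k_n>n/3$ have a finite sum, and therefore
\begin{equation}\label{ediv}
\sum_{n:\ k_n\le n/3}n2^{-k_n}=\infty.
\end{equation}

For each $n$ with $k_n\le n/3$ and each integer $1\le\ell\le n/3$, put $m=n-\ell$ and
$$
A_{n,\ell}=\Big\{x\in\K:\ d_{m,\ell}=1,\quad d_{m,\ell+1}=\dots=d_{m,\ell+k_n}=0\Big\}.
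$$
As $\ell+k_n\le2n/3\le m$, this event prescribes $k_n+1$ consecutive letters of $D_m$. We check three properties.
\smallskip

(i). {\em The measures have infinite sum.} By Lemma \ref{lind}, $\mu(A_{n,\ell})=2^{-k_n-1}$. Each admissible $n$ is at least $3$ and comes with $\lfloor n/3\rfloor\ge n/6$ values of $\ell$, so the claim follows from (\ref{ediv}).
\smallskip

(ii). {\em Any two of the events are independent or disjoint.} Take $(n,\ell)\ne(n',\ell')$. If $n-\ell\ne n'-\ell'$, the events are independent by Lemma \ref{lind}. Otherwise they concern the same word $D_m$, and we may assume $\ell<\ell'$. If $\ell'>\ell+k_n$, they prescribe disjoint sets of letters of this uniformly distributed word, and are again independent. If $\ell'\le\ell+k_n$, they are disjoint, because one requires $d_{m,\ell'}=0$ and the other $d_{m,\ell'}=1$.
\smallskip

(iii). {\em Each event gives an approximation.} If $x\in A_{n,\ell}$, then $x_{n+j}=x_{\ell+j}$ for $1\le j\le k_n$. Thus $x$ shares its first $n+k_n$ digits with
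$$
p/q=[x_1,\dots,x_{\ell},(x_{\ell+1},\dots,x_n)^{\infty}]\in\K,
$$
and by (\ref{eheight}),
$$
|x-p/q|\le3^{-n-k_n}<\psi(3^n)\le\psi(\qi).
$$

By (i), (ii) and Lemma \ref{lbc}, almost every $x$ is irrational and lies in $A_{n,\ell}$ for pairs with $n$ arbitrarily large. The rationals provided by (iii) then converge to $x$, so infinitely many of them are distinct. Hence $\mu(\W(\psi))=1$.

\subsection{Hausdorff measures}\

Suppose that $\sum_n n3^{n\gamma}f(\psi(3^n))=\infty$. If $\psi$ is bounded away from $0$, then $\W(\psi)=\K$, because every ball of $\K$ contains infinitely many rationals. Otherwise, enumerate the rationals in $\K$ as $y_1,y_2,\dots$ and let $\rho_i$ be the value of $\psi$ at the intrinsic denominator of $y_i$. Only finitely many rationals have intrinsic denominator below a given bound, so $\rho_i\to0$.

The function $\theta=(f\circ\psi)^{1/\gamma}$ is positive and non-increasing, and $\sum_n n(3^n\theta(3^n))^{\gamma}=\infty$. By Subsection \ref{smain}, the set $\W(\theta)=\limsup_i B(y_i,f(\rho_i)^{1/\gamma})$ has full $\mu$-measure. Since $\W(\psi)=\limsup_iB(y_i,\rho_i)$, Theorem \ref{tmtp} gives $\HH^f(\W(\psi))=\HH^f(\K)$. The proof of Theorem \ref{t1} is complete. \qed

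\section{More words on the method}

Subsection \ref{smain} uses no lower bound on the distance between points, so the gaps of $\K$ play no role in it. For this reason it also proves the equicontractive case of Baker's theorem \cite[Theorem 1.1(3)]{Baker}, in which overlaps are allowed.

Consider $b\ge2$ similarities of $\R^d$ with a common ratio $r\in(0,1)$, indexed by $\Z/b\Z$. Let $\pi$ be the coding map onto their attractor $X$, assumed not to be a single point, and let $s=\log b/\log(1/r)$. Let $g:\N\to[0,\infty)$ satisfy $\sum_n ng(n)^s=\infty$. Baker's result follows once we know that, for almost every sequence $(x_i)$ of independent uniform letters,
\begin{equation}\label{eifs}
\big\|\pi(x_1x_2\cdots)-\pi\big(x_1\cdots x_{\ell}(x_{\ell+1}\cdots x_n)^{\infty}\big)\big\|<g(n)\,r^n\operatorname{diam}X
\end{equation}
for infinitely many pairs $0\le\ell<n$.

Put $d_{m,i}=x_{i+m}-x_i\in\Z/b\Z$. The proof of Lemma \ref{lind}, with the chosen digit increased by $1$ instead of flipped, shows that the words $D_m$ are uniform and pairwise independent. Discard the $n$ with $g(n)=0$, and for the others let $k_n$ be the least positive integer with $r^{k_n}<g(n)$. Then $b^{-k_n}\ge b^{-1}\min\{1,g(n)^s\}$, so (\ref{ediv}) holds with $b$ in place of $2$. The events $A_{n,\ell}$, defined as before, have probability $b^{-k_n-1}$, and (i) and (ii) are unchanged. On $A_{n,\ell}$ the two sequences in (\ref{eifs}) share their first $n+k_n$ letters, so the left side is at most $r^{n+k_n}\operatorname{diam}X$ and (\ref{eifs}) holds. Lemma \ref{lbc} finishes the argument.

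\end{document}
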